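# On the structure of non-connected 2-associative bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loday and Ronco proved that the connected 2-associative bialgebras are exactly the cofree connected bialgebras, and that they are the enveloping algebras of $B_\infty$-algebras. We remove the connectedness hypothesis. Over any field, a bialgebra admits a 2-associative structure if and only if it is *cofree at the unit*, and every 2-associative bialgebra is the enveloping algebra of a suitably enlarged primitive part. A Hopf algebra admits such a structure if and only if it is hereditary as a coalgebra.

## Introduction

In characteristic zero, connected cocommutative Hopf algebras are described by the theorems of Cartier–Milnor–Moore and Poincaré–Birkhoff–Witt. Loday and Ronco [LR] found a non-cocommutative counterpart. Let $C$ be a coalgebra with a group-like element $1$. Call a product on $C$ *infinitesimal* if it has unit $1$ and satisfies
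$$\Delta(x\cdot y)=x\cdot y_{(1)}\otimes y_{(2)}+x_{(1)}\otimes x_{(2)}\cdot y-x\otimes y. \tag{ui}$$
A *2-associative bialgebra* is a bialgebra $(\mathcal H,*,\Delta)$ together with an associative infinitesimal product. By [LR, Theorem 4.2], three classes of bialgebras coincide: the connected 2-associative bialgebras, the enveloping algebras $U2(R)$ of $B_\infty$-algebras, and the bialgebras which are cofree among connected coalgebras.

Non-connected examples are plentiful. For instance, order a group $G$ totally, with least element $1$. Then $g\cdot h=\max(g,h)$ is an associative infinitesimal product on $K[G]$. This Hopf algebra has no nonzero primitive element, so the primitive part has to be enlarged if the theorem is to survive.

Our model is the path coalgebra of a quiver with a distinguished vertex $1$. Every path can be cut at each of its passages through $1$, and the pieces play the role of primitive elements. We define such a primitive part for every coalgebra with a group-like element. It leads to the notions of *coalgebra cofree at the unit* (1.9) and of *extended $B_\infty$-algebra* (3.1), which reduce to those of [LR] in the connected case. We prove the following.

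**Theorem.** *Let $\mathcal H$ be any bialgebra over any field. The following are equivalent:*

*(a) $\mathcal H$ admits a structure of 2-associative bialgebra,*

*(a′) $\mathcal H$ admits an infinitesimal product, not necessarily associative,*

*(b) $\mathcal H$ is isomorphic to $U2(R)$ for an extended $B_\infty$-algebra $R$,*

*(c) $\mathcal H$ is cofree at the unit.*

*Every 2-associative bialgebra $\mathcal H$ is isomorphic, as such, to $U2(\operatorname{Prim}\mathcal H)$. If $\mathcal H$ is a Hopf algebra, the conditions above are also equivalent to:*

*(d) $\mathcal H$ is hereditary as a coalgebra.*

Nothing is assumed about the coradical, and the antipode need not be bijective. Without an antipode, (a) does not imply (d). Over a perfect field, (d) means that $\mathcal H$ is a cotensor coalgebra over its coradical.

The main step is a structure theorem for all unital infinitesimal bialgebras (Theorem 2.6). We also locate, among these objects, the coalgebras which are cofree in the unrestricted sense.

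**Theorem.** *A bialgebra is cofree among all coalgebras if and only if it admits a 2-associative structure whose second product makes it a local ring.*

The extensions of [LR] to other operads [Lo] and to the differential setting [GRT] keep the connectedness hypothesis. For connected coalgebras, (a′) ⇒ (c) is in [Lo, Chapter 4], where it is related to Berstein's theorem on cogroups. In the non-connected case, Dekkar and Makhlouf [DM] constructed examples and classified dimensions 2 and 3. Fang and Rosso [FR] used multibrace operations to construct Hopf structures on cotensor coalgebras over a Hopf algebra. Hereditary coalgebras and Hopf algebras are characterized by formal smoothness in [JMLS] and [Ar]. Our cohomological proof of (d) ⇒ (a′) is in the spirit of those two papers.

Section 1 introduces the primitive part and cofreeness at the unit. Section 2 treats infinitesimal products. In Section 3 we construct the functor $U2$, and in Section 4 we relate (ui) to $\operatorname{Ext}^2$. The main theorem is proved in Section 5. Section 6, which is independent of the others, contains the second theorem.

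**Notation.** We work over a field $K$. Coalgebras are coassociative with counit $\varepsilon$, and $\Delta x=x_{(1)}\otimes x_{(2)}$. The dual $C^*$ is an algebra under convolution. A *based coalgebra* is a coalgebra with a chosen group-like element $1$. Infinitesimal products are often written $xy$, and are not assumed associative unless we say so. A based coalgebra with an associative one is a *unital infinitesimal bialgebra*. Applying $\varepsilon\otimes\varepsilon$ to (ui) gives $\varepsilon(xy)=\varepsilon(x)\varepsilon(y)$. The $n$-th iterate $\delta^n$ of a cooperation $\delta$ has $n+1$ outputs.

## 1. Primitive part and cofreeness at the unit

We enlarge the primitive part of a based coalgebra and construct the corresponding tensor coalgebra.

**1.1. Definition.** A *frame* of a based coalgebra $C$ is an idempotent $e\in C^*$ such that $e(1)=1$ and $e$ vanishes on every simple subcoalgebra other than $K1$.

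**1.2. Lemma.** *Frames exist. If $e,\tilde e$ are two frames, then $\tilde e=ueu^{-1}$ for an invertible $u\in C^*$ which restricts to $\varepsilon$ on every subcoalgebra on which $e$ and $\tilde e$ agree.*

*Proof.* Let $C_0\subset C_1\subset\cdots$ be the coradical filtration. Then $C^*=\varprojlim C_n^*$, and the transition maps are surjective with nilpotent kernels. So idempotents lift from $C_0^*$, and invertibility can be tested in $C_0^*$. Since $C_0$ is the direct sum of the simple subcoalgebras, frames exist.

Put $u=\tilde ee+(\varepsilon-\tilde e)(\varepsilon-e)$. Then $ue=\tilde eu$. Moreover $u$ restricts to $\varepsilon$ on any subcoalgebra where $e=\tilde e$, in particular on $C_0$. ∎

**1.3. Peirce decomposition.** Let $e$ be any idempotent in the dual of a coalgebra $C$, and put $e_0=e$, $e_1=\varepsilon-e$. The projections $x\mapsto e_i(x_{(1)})x_{(2)}e_j(x_{(3)})$ give a decomposition $C=\bigoplus_{i,j\in\{0,1\}}C^{ij}$. Elements of $C^{ij}$ are called *homogeneous of type* $(i,j)$. A bullet in place of an index denotes the sum over that index. We have $\Delta=\nabla_0+\nabla_1$, where
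$$\nabla_kx=x_{(1)}e_k(x_{(2)})\otimes x_{(3)},\qquad \nabla_k(C^{ij})\subset C^{ik}\otimes C^{kj}.$$
The cooperation $\nabla_k$ is dual to $(a,b)\mapsto ae_kb$. Hence
$$(\nabla_k\otimes \mathrm{Id})\nabla_l=(\mathrm{Id}\otimes\nabla_l)\nabla_k\qquad(k,l\in\{0,1\}). \tag{1}$$

Now let $e$ be a frame, so that $1\in C^{00}$. Put $\overline C=\operatorname{Ker}e$, let $\pi:C\to\overline C$ be the projection along $K1$, and put $\Delta_k=(\pi\otimes\pi)\nabla_k$ on $\overline C$. For $x\in\overline C^{ij}$ we have
$$\nabla_0x=\delta_{i0}\,1\otimes x+\delta_{j0}\,x\otimes1+\Delta_0x,\qquad \nabla_1x=\Delta_1x=:x'\otimes x''. \tag{2}$$
The counit vanishes on $\overline C^{ij}$ unless $i=j=1$.

The dual of $\overline C\cong C/K1$ is the ideal $I=\{a\in C^*\mid a(1)=0\}$, and $\Delta_k$ is dual to $(a,b)\mapsto ae_kb$ on $I$. So $\Delta_0$ and $\Delta_1$ also satisfy (1). The elements of $Ie$ vanish on $C_0$, so a product of $n$ of them vanishes on $C_{n-1}$. Therefore *every element of $\overline C$ is killed by some iterate of $\Delta_0$*.

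**1.4. Definition.** The *primitive part* of $C$, for the frame $e$, is
$$\operatorname{Prim}C:=\operatorname{Ker}\Delta_0\subset\overline C.$$

It is the sum of its homogeneous components. By (1), $\Delta_1$ maps it into $\operatorname{Prim}C\otimes\operatorname{Prim}C$. Hence $K1\oplus\operatorname{Prim}C$ is a subcoalgebra. This subcoalgebra is the annihilator of $IeI$, so by Lemma 1.2 it does not depend on the frame. The frame only selects a complement of $K1$ in it. If $C$ is connected, the only frame is $\varepsilon$, and $\operatorname{Prim}C$ has its usual meaning.

**1.5. Nodal coalgebra.** A *nodal coalgebra* is a based coalgebra $Q$ with a frame $e$ for which $\Delta_0=0$. We always write $Q=K1\oplus R$ with $R=\operatorname{Ker}e$. The name is borrowed from the nodes of representation theory, which are vertices through which all paths vanish. For any framed $C$, the subcoalgebra $K1\oplus\operatorname{Prim}C$ is nodal.

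The component $R^{11}$ is a subcoalgebra not containing $1$. If it is zero, then $e=\varepsilon$ and $R=R^{00}$. So a connected nodal coalgebra is just a vector space $R$.

**1.6. The coalgebra of reduced words.** Let $Q=K1\oplus R$ be nodal, and view it inside the tensor algebra $T(R)$. Relation (ui) says that $x\mapsto\Delta x-1\otimes x$ is a derivation for the outer bimodule structure. So the coproduct of $Q$ has a unique extension to $T(R)$ satisfying (ui). The multiplicative extension of $\varepsilon$ is a counit for it.

Applying (ui) twice shows, without using associativity, that each of the two iterated coproducts satisfies
$$\Delta^2(xy)=x\,\Delta^2y+x_{(1)}\otimes x_{(2)}y_{(1)}\otimes y_{(2)}+(\Delta^2x)\,y-x\otimes\Delta y-\Delta x\otimes y. \tag{3}$$
Here $x$ multiplies the first factor of $\Delta^2y$, and $y$ the last factor of $\Delta^2x$. It follows that $T(R)$ is coassociative, so it is a unital infinitesimal bialgebra.

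Define the spaces of *reduced words* by $R^{[0]}=K1$, $R^{[1]}=R$ and
$$R^{[n]}=R^{\bullet0}\otimes(R^{00})^{\otimes (n-2)}\otimes R^{0\bullet}\quad(n\ge2),\qquad T^c(R):=\bigoplus_{n\ge0}R^{[n]}.$$
Let $w=x_1\ldots x_n$ be reduced, with $n\geq1$, $x_1\in R^{i\bullet}$ and $x_n\in R^{\bullet j}$. From (ui) and (2) we get
$$\begin{aligned}\Delta w={}&\delta_{i0}\,1\otimes w+\delta_{j0}\,w\otimes1+\sum_{k=1}^{n-1}x_1\ldots x_k\otimes x_{k+1}\ldots x_n\\&+\sum_{k=1}^nx_1\ldots x_{k-1}x_k'\otimes x_k''x_{k+1}\ldots x_n.\end{aligned}\tag{4}$$
Indeed, each cut between two letters occurs twice with sign $+$ and once with sign $-$. So $T^c(R)$ is a subcoalgebra of $T(R)$.

The subspaces $\bigoplus_{n\le m+1}R^{[n]}$, $m\geq0$, form a coalgebra filtration, so the coradical of $T^c(R)$ lies in $Q$. By (4), the coefficient of the empty word is then a frame, which we call *standard*. For this frame $w$ has type $(i,j)$, and $\Delta_0w$ and $\Delta_1w$ are the first and the second sum in (4). In particular $\operatorname{Prim}T^c(R)=R$. We denote by $p:T^c(R)\to R$ the projection.

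**1.7. Admissible maps.** Let $E$ be any coalgebra and $\varphi:E\to R$ a linear map. We call $\varphi$ *admissible* if:

- $\varepsilon\varphi$ is an idempotent of $E^*$, so that 1.3 applies to $E$ with $e_1=\varepsilon\varphi$;
- $\Delta_1\varphi=(\varphi\otimes\varphi)\nabla_1$;
- each element of $E$ is killed by $\varphi_n:=\varphi^{\otimes n}\nabla_0^{n-1}$ for all large $n$.

**1.8. Proposition.** *The map $\Phi\mapsto p\Phi$ is a bijection from coalgebra morphisms $E\to T^c(R)$ to admissible maps $E\to R$. Its inverse is*
$$\varphi\longmapsto\widehat\varphi:=e_0(-)1+\sum_{n\ge1}\varphi_n.$$

*Proof.* Let $\varphi$ be admissible. Applying $\varepsilon\otimes\mathrm{Id}$ and $\mathrm{Id}\otimes\varepsilon$ to the second condition shows that $\varphi(E^{ij})\subset R^{ij}$. Hence $\varphi_n$ takes its values in $R^{[n]}$ and preserves types.

Put $\psi=\sum_{n\geq1}\varphi_n$. By (1) and (4) we have $\Delta_k\psi=(\psi\otimes\psi)\nabla_k$ for $k=0,1$. For $c\in E^{ij}$, both $\Delta\widehat\varphi(c)$ and $(\widehat\varphi\otimes\widehat\varphi)\Delta c$ are therefore equal to
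$$e_0(c)\,1\otimes1+\delta_{i0}\,1\otimes\psi(c)+\delta_{j0}\,\psi(c)\otimes1+(\psi\otimes\psi)\Delta c.$$
The counit vanishes on $R^{[n]}$ for $n\ge2$, so $\varepsilon\widehat\varphi=e_0+e_1=\varepsilon$. Thus $\widehat\varphi$ is a coalgebra morphism, and $p\widehat\varphi=\varphi$.

By (4), $p$ is admissible and $\widehat p=\mathrm{Id}$. The constructions are natural in $E$. So, for any coalgebra morphism $\Phi$, the map $p\Phi$ is admissible and $\widehat{p\Phi}=\widehat p\,\Phi=\Phi$. ∎

**1.9. Definition.** A based coalgebra is *cofree at the unit* if it is isomorphic, as a based coalgebra, to $T^c(R)$ for some nodal coalgebra $K1\oplus R$.

**1.10. Examples.** (a) If $R=R^{00}$, then $T^c(R)$ is the usual tensor coalgebra. So a connected coalgebra is cofree at the unit exactly when it is cofree in the sense of [LR].

(b) A path coalgebra is cofree at each vertex $1$. Here $R$ is spanned by the paths, other than $1$, which do not have $1$ as an interior vertex.

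## 2. Unital infinitesimal bialgebras

We show that an infinitesimal product forces cofreeness at the unit, and we then describe all the associative ones.

**2.1. Theorem.** *Let $C$ be a based coalgebra with a frame $e$ and an infinitesimal product, and let $R=\operatorname{Prim}C$. Then*
$$F:T^c(R)\to C,\qquad x_1\ldots x_n\mapsto x_1(x_2(\cdots x_n)),\quad 1\mapsto1,$$
*is an isomorphism of coalgebras.*

*Proof.* Define $F$ on all of $T(R)$ by the same formula. It preserves counits, and $F(xw)=xF(w)$ for $x\in Q=K1\oplus R$. Relation (ui) holds both in $T(R)$ and in $C$. By induction on the length, $F$ is therefore a coalgebra morphism. We restrict it to $T^c(R)$.

Let $s$ be the standard frame of $T^c(R)$. The idempotent $e\circ F$ agrees with $s$ on $Q$, which contains the coradical. So it is a frame, and Lemma 1.2 gives $e\circ F=usu^{-1}$ with $u|_Q=\varepsilon$. For $n\ge2$ and $a_1,\dots,a_n\in I$, put $b_k=a_k\circ F$. Then
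$$(a_1ea_2e\cdots ea_n)\circ F=(b_1u)\,s\,(u^{-1}b_2u)\,s\cdots s\,(u^{-1}b_n).$$
The $k$-th bracket on the right agrees with $a_k$ on $Q$, and $\Delta_0$ is deconcatenation on $T^c(R)$. Hence
$$\Delta_0^{n-1}\pi F(w)=\begin{cases}w&\text{if }w\in R^{[n]},\\0&\text{if }w\in R^{[m]},\ m<n.\end{cases}\tag{5}$$
This also holds for $n=1$. Applying (5) to the component of greatest length shows that $F$ is injective.

Let $x\in\overline C$, and choose $n\ge1$ with $\Delta_0^nx=0$. The tensor $w=\Delta_0^{n-1}x$ is killed by $\Delta_0$ in each position, so it lies in $R^{\otimes n}$. Its types show that it lies in $R^{[n]}$. By (5), $x-\pi F(w)$ is killed by $\Delta_0^{n-1}$. Induction on $n$ shows that $F$ is surjective. ∎

It remains to understand the products which do not form reduced words. For a nodal coalgebra $K1\oplus R$, put
$$W=R^{\bullet1}\otimes R+R\otimes R^{1\bullet},\qquad\text{so that}\quad R\otimes R=R^{[2]}\oplus W.$$

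**2.2. Lemma.** *In the situation of Theorem 2.1, the product maps $W$ into $Q=K1\oplus R$.*

*Proof.* Applying $e\otimes e$ to (ui) gives
$$e(xy)=0\qquad\text{for }x\in R^{1\bullet},\ y\in R^{\bullet1}, \tag{6}$$
because $e(x_{(1)})x_{(2)}=0$ and $y_{(1)}e(y_{(2)})=0$.

Now let $x\in R^{\bullet j}$ and $y\in R^{k\bullet}$, and apply $\pi\otimes e\otimes\pi$ to (3). The left side gives $\Delta_0\pi(xy)$. By (2) we have $(\mathrm{Id}\otimes\pi)\nabla_0y=\delta_{k0}\,1\otimes y$, so the first and fourth terms on the right cancel. The third and fifth cancel likewise. For the second term, use
$$(\pi\otimes\mathrm{Id})\Delta x=\delta_{j0}\,x\otimes1+x'\otimes x'',\qquad(\mathrm{Id}\otimes\pi)\Delta y=\delta_{k0}\,1\otimes y+y'\otimes y''.$$
We have $e(x'')=e(y')=0$, and $e(x''y')=0$ by (6). Thus
$$\Delta_0\pi(xy)=\delta_{j0}\delta_{k0}\,x\otimes y,$$
which vanishes on $W$. ∎

**2.3. Definition.** A *partial product* on a nodal coalgebra $Q=K1\oplus R$ is a linear map $W\to Q$, $x\otimes y\mapsto x\circ y$, extended by $1\circ q=q\circ1=q$, such that for homogeneous $x,y,z\in R$:

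(P1) relation (ui) holds for $x\circ y$ whenever $x\otimes y\in W$;

(P2) $(x\circ y)\circ z=x\circ(y\circ z)$ whenever $x\otimes y$ and $y\otimes z$ lie in $W$.

The terms in (P1) are defined, because $x_{(2)}$ has the same right type as $x$, and $y_{(1)}$ has the same left type as $y$.

Granted (P1), the terms in (P2) are defined too. Indeed, (6) holds for $\circ$ whenever the product is defined. So for $y\in R^{\bullet1}$ we get
$$(\mathrm{Id}\otimes e)\Delta(x\circ y)=x_{(1)}e(x_{(2)}\circ y)\in K1,$$
that is, $x\circ y\in K1\oplus R^{\bullet1}$. In (P2) we have $y\in R^{\bullet1}$ or $z\in R^{1\bullet}$, so the left side is defined. The right side is symmetric.

**2.4. Lemma.** *Every nodal coalgebra has a partial product, namely*
$$x\circ y=\varepsilon(y)x\quad(x\in R^{\bullet1},\ y\in R),\qquad x\circ y=0\quad(x\in R^{\bullet0},\ y\in R^{1\bullet}).$$

*Proof.* In the first case, the right side of (ui) is $x\otimes y+\varepsilon(y)\Delta x-x\otimes y$. In the second case, it is $0+x\otimes y-x\otimes y$. This proves (P1).

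In (P2), both sides vanish if $x\in R^{\bullet0}$. If $x\in R^{\bullet1}$, both are equal to $\varepsilon(y)\varepsilon(z)x$, since $\varepsilon$ vanishes on $R^{\bullet0}$. ∎

**2.5. Proposition.** *Let $\circ$ be a partial product, and let $J\subset T(R)$ be the ideal generated by the elements $xy-x\circ y$ for $x\otimes y\in W$. Then $U(R):=T(R)/J$ is a unital infinitesimal bialgebra, and $T^c(R)\to U(R)$ is an isomorphism of coalgebras.*

*Proof.* By (P1), a generator $r=xy-x\circ y$ satisfies $\varepsilon(r)=0$ and
$$\Delta r=(xy_{(1)}-x\circ y_{(1)})\otimes y_{(2)}+x_{(1)}\otimes(x_{(2)}y-x_{(2)}\circ y).$$
By (ui), the elements $r\in J$ with $\Delta r\in J\otimes T(R)+T(R)\otimes J$ form an ideal. So $J$ is a coideal.

Choose a homogeneous basis of $R$, and consider the rewriting rules $xy\to x\circ y$ for basis elements with $x\otimes y\in W$. They decrease length, and the irreducible words form a basis of $T^c(R)$. The only ambiguities are the overlaps $xyz$, and (P2) resolves them. Bergman's diamond lemma [Be] gives $T(R)=T^c(R)\oplus J$. ∎

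**2.6. Theorem.** *Let $\mathcal H$ be any unital infinitesimal bialgebra, with any frame. Its product restricts to a partial product on $K1\oplus\operatorname{Prim}\mathcal H$, and*
$$U(\operatorname{Prim}\mathcal H)\longrightarrow\mathcal H$$
*is an isomorphism of unital infinitesimal bialgebras.*

*Proof.* The first assertion follows from Lemma 2.2. We obtain an algebra morphism $U(R)\to\mathcal H$, where $R=\operatorname{Prim}\mathcal H$. Its composite with the isomorphism of Proposition 2.5 is the isomorphism $F$ of Theorem 2.1. ∎

When $\mathcal H$ is connected, $W=0$ and $U(R)=T(R)$. This case is [LR, Theorem 2.6].

## 3. Extended $B_\infty$-algebras and the enveloping functor

We encode the product $*$ by its projection on the primitive part, as in [LR, 1.4].

**3.1. Definition.** An *extended $B_\infty$-algebra* $R$ is a nodal coalgebra $K1\oplus R$ with a partial product and operations
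$$M_{mn}:R^{[m]}\otimes R^{[n]}\to R\qquad(m,n\ge0),$$
subject to three conditions:

- $M_{10}=M_{01}=\mathrm{Id}$, and $M_{n0}=M_{0n}=0$ for $n\neq1$;
- the map $M=\sum M_{mn}:T^c(R)\otimes T^c(R)\to R$ is admissible;
- $M(\widehat M\otimes\mathrm{Id})=M(\mathrm{Id}\otimes\widehat M)$.

A morphism is a linear map $R\to R'$ which extends to a morphism of based coalgebras $K1\oplus R\to K1\oplus R'$, hence preserves types, and which commutes with $\circ$ and the $M_{mn}$.

If $R=R^{00}$, then $W=0$ and admissibility is automatic. We recover the $B_\infty$-algebras of [LR].

By Proposition 1.8, the three conditions say exactly that $*=\widehat M$ makes $T^c(R)$ a bialgebra with unit $1$. By Proposition 2.5, the partial product gives $T^c(R)\cong U(R)$ an associative infinitesimal product. So $T^c(R)$ is a 2-associative bialgebra.

**3.2. Universal enveloping algebra.** Let $2as(R)$ be the free algebra on the vector space $R$ with two associative products $*$ and $\cdot$ sharing a unit. Let $\iota:T(R)\to2as(R)$ send a word to the $\cdot$-product of its letters. For an extended $B_\infty$-algebra $R$, we define $U2(R)$ as the quotient of $2as(R)$ by the relations
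$$x\cdot y=x\circ y\quad(x\otimes y\in W),\qquad \iota(v)*\iota(w)=\iota\widehat M(v\otimes w)\quad(v,w\in T^c(R)).$$

**3.3. Proposition.** *The inclusion of $R$ extends to an isomorphism of 2-associative algebras $U2(R)\to T^c(R)$. Hence $U2(R)$ is a 2-associative bialgebra, cofree at the unit, with primitive part $R$.*

*Proof.* The relations hold in $T^c(R)$, so the morphism exists, and $\iota$ induces a linear section of it. The image of this section contains $1$ and $R$. It is closed under $\cdot$ by the first family of relations, and under $*$ by the second. So the section is surjective. ∎

## 4. Infinitesimal products and hereditary coalgebras

A coalgebra is *hereditary* if quotients of injective right comodules are injective. Equivalently, $\operatorname{Ext}^2(X,Y)=0$ for all finite-dimensional right comodules $X,Y$. Since comodules are locally finite, these Ext groups are the same whether computed among all comodules or among finite-dimensional ones. In a based coalgebra, $K$ denotes the comodule defined by $1$.

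**4.1. The obstruction class.** For a $C$-bicomodule $B$, the Cartier cohomology $H^n(B,C)$, cf. [Do], is that of the complex $\operatorname{Hom}(B,C^{\otimes n})$ with differential
$$(db)(m)=m_{(-1)}\otimes b(m_{(0)})+\sum_{k=1}^n(-1)^k\Delta_{(k)}b(m)+(-1)^{n+1}b(m_{(0)})\otimes m_{(1)}.$$
Here $\Delta_{(k)}$ is $\Delta$ applied to the $k$-th factor.

Let $C$ be based and put $C^+=\operatorname{Ker}\varepsilon\cong C/K1$. It is a left comodule by $x\mapsto\Delta x-x\otimes1$, and a right comodule by $y\mapsto\Delta y-1\otimes y$. So $C^+\otimes C^+$ is a bicomodule, through the left coaction on the first factor and the right coaction on the second. The inclusion $c:C^+\otimes C^+\to C\otimes C$ is a cocycle, since
$$dc(x\otimes y)=(\Delta x-x\otimes1)\otimes y-\Delta x\otimes y+x\otimes\Delta y-x\otimes(\Delta y-1\otimes y)=0.$$
Let $\omega(C)\in H^2(C^+\otimes C^+,C)$ be its class.

**4.2. Proposition.** *A based coalgebra $C$ admits an infinitesimal product if and only if $\omega(C)=0$. This is the case when $C$ is hereditary.*

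*Proof.* A product with unit $1$ is the same as a linear map $b:C^+\otimes C^+\to C$. Relation (ui) is automatic when $x$ or $y$ is $1$, and on $C^+\otimes C^+$ it reads $db=-c$. This proves the first assertion.

Suppose that $C$ is hereditary. We show that $H^2(L\otimes N,C)=0$ for every left comodule $L$ and right comodule $N$. If both are finite-dimensional, the complex is the cobar complex $\operatorname{Hom}(N,L^*\otimes C^{\otimes n})$. It computes $\operatorname{Ext}^n(N,L^*)$, so the claim holds.

In general, choose continuous well-ordered filtrations $(L_\alpha)$ and $(N_\beta)$ with finite-dimensional successive quotients. Order the sub-bicomodules $L_\alpha\otimes N+L_{\alpha+1}\otimes N_\beta$ lexicographically. They form a continuous filtration of $L\otimes N$ whose successive quotients have vanishing $H^2$.

Let $z$ be a 2-cocycle, and suppose that $db=z$ on one step of this filtration. Extend $b$ linearly to the next step. Then $z-db$ induces a cocycle on the quotient, hence a coboundary. So the extension can be corrected, without changing $b$ on the previous step, to satisfy $db=z$. At limit steps we take unions. By transfinite induction, $z$ is a coboundary. ∎

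**4.3. Lemma.** *Suppose that $C$ admits an infinitesimal product. Then, for all finite-dimensional comodules $X,Y$, the Yoneda product*
$$\operatorname{Ext}^1(K,Y)\otimes\operatorname{Ext}^1(X,K)\to\operatorname{Ext}^2(X,Y)$$
*is zero.*

*Proof.* Let $\alpha$ and $\gamma$ be the classes of extensions $0\to Y\to Y'\to K\to0$ and $0\to K\to X'\to X\to0$. In adapted bases, the coefficient matrices of $Y'$ and $X'$ are
$$\begin{pmatrix}A&a\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&b\\0&B\end{pmatrix}.$$
In matrix notation, $\Delta a=A\otimes a+a\otimes1$ and $\Delta b=1\otimes b+b\otimes B$. Form the matrix $ab$ with the infinitesimal product. Then $\varepsilon(ab)=0$, and (ui) gives
$$\Delta(ab)=A\otimes ab+a\otimes b+ab\otimes B.$$
Therefore
$$\begin{pmatrix}A&a&ab\\0&1&b\\0&0&B\end{pmatrix}$$
is the coefficient matrix of a comodule. This comodule defines a class in $\operatorname{Ext}^1(X,Y')$ which maps to $\gamma$. By the long exact sequence, $\alpha\gamma=0$. ∎

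**4.4. Proposition.** *A Hopf algebra which admits an infinitesimal product is hereditary as a coalgebra.*

*Proof.* We work in the bounded derived category of finite-dimensional right comodules, which is monoidal with unit $K$. The antipode provides every comodule $X$ with a dual $X^\vee$ and morphisms
$$\mathrm{ev}_X:X^\vee\otimes X\to K,\qquad\mathrm{coev}_X:K\to X\otimes X^\vee$$
satisfying the zigzag identities. The shift $X[n]$ has dual $X^\vee[-n]$. We use duals on this side only, so the antipode need not be bijective.

A morphism $f:A\to B$ between objects with duals is determined by its transpose $f^\vee$. Indeed $\mathrm{ev}_A(f^\vee\otimes \mathrm{Id})=\mathrm{ev}_B(\mathrm{Id}\otimes f)$, and $f$ is recovered from the right side by means of $\mathrm{coev}_B$.

Every class in $\operatorname{Ext}^2(X,Y)$ is, up to a shift, a composite
$$X[-1]\xrightarrow{\ \eta\ }Z\xrightarrow{\ \xi\ }Y[1]$$
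with $Z$ a finite-dimensional comodule. So it suffices to prove that $\eta^\vee\xi^\vee=0$. Put
$$\gamma=\mathrm{ev}_Z(\xi^\vee\otimes\mathrm{Id}_Z):Y^\vee[-1]\otimes Z\to K,$$
$$\alpha=(\eta^\vee\otimes\mathrm{Id}_{Z^{\vee\vee}})\,\mathrm{coev}_{Z^\vee}:K\to X^\vee[1]\otimes Z^{\vee\vee}.$$
These are classes in $\operatorname{Ext}^1(Y^\vee\otimes Z,K)$ and $\operatorname{Ext}^1(K,X^\vee\otimes Z^{\vee\vee})$. By Lemma 4.3, $\alpha\gamma=0$. The zigzag identities give
$$\xi^\vee=(\gamma\otimes\mathrm{Id}_{Z^\vee})(\mathrm{Id}\otimes\mathrm{coev}_Z),\qquad\eta^\vee=(\mathrm{Id}\otimes\mathrm{ev}_{Z^\vee})(\alpha\otimes\mathrm{Id}_{Z^\vee}).$$
Hence $\eta^\vee\xi^\vee$ factors through $\alpha\gamma\otimes\mathrm{Id}_{Z^\vee}=0$. ∎

## 5. The main theorem

**5.1. Theorem.** *Let $\mathcal H$ be a bialgebra over a field. The following are equivalent:*

*(a) $\mathcal H$ admits a structure of 2-associative bialgebra,*

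*(a′) $\mathcal H$ admits an infinitesimal product, that is, $\omega(\mathcal H)=0$,*

*(b) $\mathcal H$ is isomorphic as a bialgebra to $U2(R)$ for an extended $B_\infty$-algebra $R$,*

*(c) $\mathcal H$ is cofree at the unit.*

*For every structure as in (a) and every frame, $\operatorname{Prim}\mathcal H$ is an extended $B_\infty$-algebra, and its inclusion extends to an isomorphism of 2-associative bialgebras $U2(\operatorname{Prim}\mathcal H)\cong\mathcal H$.*

*If $\mathcal H$ has an antipode, the conditions above are equivalent to:*

*(d) $\mathcal H$ is hereditary as a coalgebra.*

*Proof.* The implication (a) ⇒ (a′) is trivial, and (a′) ⇒ (c) is Theorem 2.1.

(c) ⇒ (b). Identify $\mathcal H$ with $T^c(R)$. Give $R$ the partial product of Lemma 2.4 and the operations $M(v\otimes w)=p(v*w)$. By 3.1 this is an extended $B_\infty$-algebra with $\widehat M=*$. Proposition 3.3 gives $U2(R)\cong\mathcal H$.

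(b) ⇒ (a). This is Proposition 3.3.

Now fix a product $\cdot$ as in (a) and a frame, and put $R=\operatorname{Prim}\mathcal H$. By Theorem 2.6, $\cdot$ restricts to a partial product, and $F$ identifies $T^c(R)\cong U(R)$ with $(\mathcal H,\cdot,\Delta)$. Put
$$M(v\otimes w)=pF^{-1}(Fv*Fw).$$
Then $R$ is an extended $B_\infty$-algebra, and $F$ preserves $*$ as well. Proposition 3.3 gives the stated isomorphism.

Finally, (d) ⇒ (a′) is Proposition 4.2, and (a′) ⇒ (d) for a Hopf algebra is Proposition 4.4. ∎

For connected $\mathcal H$, the equivalence of (a), (b), (c) is [LR, Theorem 4.2].

**5.2. Corollary.** *Consider the pairs $(\mathcal H,R)$, where $\mathcal H$ is a 2-associative bialgebra and $R$ is its primitive part for some frame. Take as morphisms the morphisms of 2-associative bialgebras which send $R$ into $R'$. Then $R\mapsto(U2(R),R)$ is an equivalence from the category of extended $B_\infty$-algebras to this category.*

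*Proof.* The functor is essentially surjective by Theorem 5.1, and it is clearly faithful. Let $g:T^c(R)\to T^c(R')$ be a morphism with $g(R)\subset R'$. It restricts to a morphism of based coalgebras $K1\oplus R\to K1\oplus R'$ compatible with the frames, so it preserves the types of letters. Being multiplicative for $\cdot$, it commutes with $\circ$ and acts letter by letter on reduced words. Hence it commutes with $p$, and so with the $M_{mn}$. Thus $g=U2(g|_R)$. ∎

**5.3. Corollary.**

*(i) Over a perfect field, a Hopf algebra admits a 2-associative structure if and only if it is, as a coalgebra, the cotensor coalgebra of a bicomodule over its coradical.*

*(ii) Over any field, a finite-dimensional Hopf algebra admits one if and only if it is cosemisimple.*

*(iii) In characteristic zero, the function algebra of an affine algebraic group $G$ admits one if and only if the unipotent radical of $G$ has dimension at most $1$.*

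*Proof.* (i) Over a perfect field the coradical is coseparable. By [JMLS], a coalgebra with coseparable coradical is hereditary exactly when it is a cotensor coalgebra over the coradical.

(ii) The algebra $\mathcal H^*$ is Frobenius, and a self-injective hereditary finite-dimensional algebra is semisimple. The converse is clear.

(iii) Let $N$ be the unipotent radical, $\mathfrak n$ its Lie algebra and $d$ its dimension. One has $\operatorname{Ext}^n_G(X,Y)=H^n(\mathfrak n,\operatorname{Hom}(X,Y))^{G/N}$, cf. [Ho]. This vanishes for $n>d$. It is nonzero for $n=d$, $X=K$ and $Y=\Lambda^d\mathfrak n$. ∎

**5.4. Remark.** The antipode is needed for (a) ⇒ (d). Let $B$ be a bialgebra which is not hereditary as a coalgebra, for instance Sweedler's four-dimensional Hopf algebra. Adjoin a new group-like unit to get $\mathcal H=K1\oplus B$. This coalgebra is nodal with $R=R^{11}=B$, and $\mathcal H=T^c(R)$. So $\mathcal H$ satisfies (c) but not (d).

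## 6. Cofreeness among all coalgebras

A coalgebra $C$, with a linear map $q:C\to V$, is *cofree among all coalgebras* if, for every coalgebra $E$, the map $\Phi\mapsto q\Phi$ is a bijection from coalgebra morphisms $E\to C$ to linear maps $E\to V$.

**6.1. Rational series.** Let $\operatorname{Rat}(V)\subset\prod_nV^{\otimes n}$ be the set of series $\lambda(1-X)^{-1}\mu$, where $X$ is a square matrix over $V$, and $\lambda,\mu$ are a scalar row and column. By Schützenberger's theorem [BR, Chapter 1], it is a subalgebra which contains $V$ and the inverse of each of its elements with nonzero constant term. So it is a local ring.

Deconcatenation sends the entry $s_{ij}$ of $(1-X)^{-1}$ to $\sum_ks_{ik}\otimes s_{kj}$. Since (ui) holds for words, $\operatorname{Rat}(V)$ is a unital infinitesimal bialgebra. Its ordinary primitive elements are those of $V$.

It is known that such series form the cofree coalgebra, cf. [BL], [Ha]. The point of the next theorem is the converse. Its proof uses the convolution inverse of the identity, as do [LR, 2.5] and [Fo] in the connected case.

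**6.2. Theorem.** *Let $\mathcal H$ be a unital infinitesimal bialgebra which is a local ring, and let $V=\{x\mid\Delta x=x\otimes1+1\otimes x\}$. Then $\mathcal H$ is cofree on $V$ among all coalgebras, and $\mathcal H\cong\operatorname{Rat}(V)$ as a unital infinitesimal bialgebra.*

*Consequently, a bialgebra is cofree among all coalgebras if and only if it admits a 2-associative structure whose second product makes it a local ring.*

*Proof.* The Jacobson radical of $\mathcal H$ is $\operatorname{Ker}\varepsilon$. Let $E$ be a coalgebra. We write $\star$ for convolution and $\mathbf 1$ for its unit.

Every $\Phi\in\operatorname{Hom}(E,\mathcal H)$ with $\varepsilon\Phi=\varepsilon$ is invertible. Indeed, suppose first that $E$ is finite-dimensional. Left multiplication by $\Phi$ is an endomorphism of the finite free right $\mathcal H$-module $E^*\otimes\mathcal H$. It is the identity modulo the radical, hence bijective. In general, the inverses on the finite-dimensional subcoalgebras glue together.

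Put $\Psi=\Phi^{-1}$. For $f:E\to\mathcal H$, write $f_1=f\otimes1$ and $f_2=1\otimes f$, which are maps $E\to\mathcal H\otimes\mathcal H$. Applying (ui) to $\Psi\star\Phi=\mathbf 1$ gives
$$\mathbf 1=\Psi_1\star\Delta\Phi+\Delta\Psi\star\Phi_2-\Psi_1\star\Phi_2.$$
Multiply on the right by $\Psi_2$ and put $\varphi=\mathbf 1-\Psi$. We get
$$\Delta\varphi-\varphi_1-\varphi_2=\Psi_1\star\Delta\Phi\star\Psi_2-\mathbf 1.$$
So $\varphi$ takes its values in $V$ if and only if $\Delta\Phi=\Phi_1\star\Phi_2$, that is, if and only if $\Phi$ is a coalgebra morphism. In that case $\varphi=q\Phi$, where $q=\mathbf 1-\mathrm{Id}^{-1}:\mathcal H\to V$. Every linear map $\varphi:E\to V$ arises from exactly one $\Phi$, namely $(\mathbf 1-\varphi)^{-1}$. Thus $(\mathcal H,q)$ is cofree.

This applies to $\operatorname{Rat}(V)$ too, so there is a unique coalgebra isomorphism $\operatorname{Rat}(V)\to\mathcal H$ over $V$. Taking for $E$ a matrix coalgebra, we see that it sends $\lambda(1-X)^{-1}\mu$ to the same expression evaluated in $\mathcal H$. It is multiplicative, because the identity
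$$\lambda(1-X)^{-1}\mu\cdot\lambda'(1-X')^{-1}\mu'=\begin{pmatrix}\lambda&0\end{pmatrix}\left(1-\begin{pmatrix}X&\mu\lambda'X'\\0&X'\end{pmatrix}\right)^{-1}\begin{pmatrix}\mu\lambda'\mu'\\\mu'\end{pmatrix}$$
holds in both algebras.

Finally, let a bialgebra be cofree, with universal map $q$ to a space $V$. The map $q-q(1)\varepsilon$ is also universal, so we may assume that $q(1)=0$. The resulting coalgebra isomorphism with $\operatorname{Rat}(V)$ preserves $1$, and we transport the product of series along it. ∎

## 7. Conclusion

The table compares the structure theorems. In each line, a bialgebra satisfying the hypothesis admits an infinitesimal product of the stated kind exactly when its coalgebra has the stated form.

| | hypothesis | infinitesimal product | coalgebra |
|---|---|---|---|
| Loday–Ronco | connected | associative | tensor coalgebra |
| Theorem 5.1 | none | associative, or arbitrary | cofree at the unit |
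| Theorem 5.1 | antipode | associative, or arbitrary | hereditary |
| Theorem 6.2 | none | associative and local | cofree among all coalgebras |
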